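\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Killip--Simon and Szeg\H{o} theorems\\ for matrix-valued measures of variable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

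\begin{document}
\maketitle

\begin{abstract}
We study matrix-valued measures on the real line whose density has different ranks on different parts of the support. We characterize the spectral measures of Hilbert--Schmidt perturbations of any direct sum of free Jacobi matrices with strictly nested bands. We also prove a Szeg\H{o} theorem, and Szeg\H{o} asymptotics on and off the support, for arbitrary piecewise constant rank and countably many bound states, embedded or not. Both results involve a condition with no counterpart in full rank: the kernel of the density must continue to a holomorphic curve in a Grassmannian. The area of this curve enters the Lieb--Thirring and Blaschke conditions in the same way as the bound states do.

\medskip\noindent\emph{Keywords:} Szeg\H{o} asymptotics, sum rules, matrix-valued measures, spectral multiplicity
\end{abstract}

\section{Introduction}

Throughout, $d\mu=w\,dx+d\mu_\sing$ is a compactly supported measure on $\R$ with values in the non-negative $l\times l$ matrices, and $\mu(\R)=\one$. The space $L^2(\mu)$ consists of $\C^l$-valued functions, with $\|f\|^2=\int f^*d\mu\,f$. We assume that no non-zero polynomial has norm zero. There are then matrix polynomials $p_n$ of degree $n$, unique up to unitary right factors, with $p_0=\one$ and $\int p_n^*d\mu\,p_m=\delta_{nm}\one$. They satisfy
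\[
xp_n=p_{n+1}A_{n+1}^*+p_nB_{n+1}+p_{n-1}A_n ,
\]
where the $A_n$ are invertible and the $B_n$ are Hermitian. These coefficients form a block Jacobi matrix $J$ (see \cite{DPS}).

Two kinds of theorems relate $\mu$ to the behavior of $p_n$ and $J$ for large $n$. The first derives the asymptotics of $p_n$ from a Szeg\H{o} condition on $w$ and a Blaschke condition on the bound states. For $l=1$ see Widom \cite{Wi}, Peherstorfer--Yuditskii \cite{PY,PY2} and Christiansen--Simon--Zinchenko \cite{CSZ}. For matrix measures on an interval it is due to Aptekarev--Nikishin \cite{AN} and, with infinitely many bound states, to Kozhan \cite{Ko}. Lahiry \cite{La} treats analytic Jacobi-type matrix weights on several intervals. The second kind is the theorem of Killip--Simon \cite{KS}, which describes the measures of Hilbert--Schmidt perturbations of the free Jacobi matrix. It was extended to the block case $A_n\to\one$, $B_n\to0$ by Damanik--Killip--Simon \cite{DKS}, to finite gap sets by Yuditskii \cite{Yu}, and to operator-valued entries by Missaoui \cite{Mi}.

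In all these results $w$ has full rank a.e.\ on the essential support, so that all channels have the same spectrum. This excludes even the matrix with $A_n\equiv A>0$ and $B_n\equiv0$, unless $A$ is a multiple of $\one$. For such limits there are ratio asymptotics \cite{Du}, and for related operators with thresholds there are results on the preservation of the absolutely continuous spectrum \cite{De}. We know of no theorem of either kind above.

We prove both kinds of theorems for measures of variable rank. An example shows what is new. Let $l=2$ and $\mu_\sing=0$. Up to normalization, let $w=\one$ on $[-1,1]$, let $w=0$ off $[-2,2]$, and for $1<|x|<2$ let $w(x)$ be the orthogonal projection whose kernel is spanned by $(1,f(x))$. Here $f$ is any measurable function. By Theorem~\ref{th1}, $J$ is equivalent to a Hilbert--Schmidt perturbation of $A_n\equiv\operatorname{diag}(\frac12,1)$, $B_n\equiv0$ if and only if $f$ agrees a.e.\ with a meromorphic function on $\widehat\C\setminus[-1,1]$ such that
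\[
\int\min\big\{1,\;|\im z|+\dist(z,[-1,1])^{3/2}\big\}\,\frac{|f'(z)|^2}{(1+|f(z)|^2)^2}\,d^2z<\infty .
\]
By Theorem~\ref{th2}, if $f$ is a quotient of bounded analytic functions on that domain, then $2^n|\det A_1\cdots A_n|$ converges and Szeg\H{o} asymptotics hold. For every other $f$ this sequence tends to infinity.

The proofs in full rank rest on $\det w$, which here vanishes on an interval. We use all exterior powers instead, together with a flag of holomorphic subspaces that continues the kernels of $w$. The flag is a spectral counterpart of the flags of Jost solutions in the scattering theory of systems \cite{BC}. That degenerate rank forces analyticity is familiar from the factorization theory of Helson--Lowdenslager \cite{HL}. Theorem~\ref{th1} is proved by the step-by-step method of \cite{KS,SZ}, with a polynomial potential as in \cite{NPVY,GNR}. The new ingredient is a sum rule that uses equilibrium measures of several different masses in one convex field; such families were studied by Buyarov--Rakhmanov \cite{BR}. Theorem~\ref{th2} follows Widom \cite{Wi} in comparing polynomials with Hardy spaces, but it needs one Hardy space for each step of the flag.

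Section 2 contains the preliminaries. The theorems are stated in Section 3 and proved in Sections 4 and 5, which are independent of each other.

\section{Preliminaries}

We write $f_\pm(x)=f(x\pm i0)$ and $\oint_E f\,dm=\int_E(f_++f_-)\,dm$. The letters $C,c$ denote positive constants that may change from line to line.

\medskip\noindent\textbf{2.1. Block Jacobi matrices.}
The matrix $J$ acts on $\ell^2(\mathbb N;\C^l)$ by $(Jy)_n=A_{n-1}^*y_{n-1}+B_ny_n+A_ny_{n+1}$, with $y_0=0$. For unitary $\sigma_n$, the parameters
\begin{equation}\label{gauge}
\sigma_n^*A_n\sigma_{n+1},\qquad \sigma_n^*B_n\sigma_n
\end{equation}
correspond to the measure $\sigma_1^*\mu\sigma_1$. Those with $\sigma_1=\one$ give all block Jacobi matrices of $\mu$. One of them is of \emph{type 3}: every $A_n$ is lower triangular with positive diagonal.

Let $\delta_1$ embed $\C^l$ as the first coordinate, and put $M(z)=\delta_1^*(z-J)^{-1}\delta_1=\int(z-x)^{-1}d\mu(x)$. Let $J^{(n)}$ be $J$ without its first $n$ block rows and columns, and define $\mu^{(n)},w^{(n)},M^{(n)}$ accordingly. Then $M^{-1}=z-B_1-A_1M^{(1)}A_1^*$ off the real line. Taking imaginary parts gives
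\begin{equation}\label{strip}
w=T_\pm^*\,w^{(1)}\,T_\pm\quad\text{a.e.},\qquad\text{where } T=A_1^*M .
\end{equation}
The matrices $T_\pm$ are invertible a.e. By Kolmogorov's theorem on Cauchy transforms, for every $R$,
\begin{equation}\label{kolm}
\sup_{0<|y|<1}\int_{-R}^R\big(\|T(x+iy)\|+\|T(x+iy)^{-1}\|\big)^{1/2}dx<\infty .
\end{equation}

\medskip\noindent\textbf{2.2. Finite gap sets.}
For the facts in this subsection see \cite{Wi,Fi}. Let $E$ be a finite union of disjoint non-degenerate compact intervals (bands), and let $\partial E$ be the set of their ends. Put $\Omega=\widehat\C\setminus E$. Let $g$ be the Green function of $\Omega$ with pole at $\infty$, and let $d\omega=\rho\,dx$ be the equilibrium measure. Then $\rho\ge c$ on $E$, and $|\nabla g|\le C\dist(\cdot,\partial E)^{-1/2}$ near $E$. If $E\subsetneq E'$, then $g'<g$ in $\Omega'$ and $\rho'<\rho$ in $\Int E$.

Suppose $h$ is harmonic in $\C\setminus E$ and $h-n\log|z|$ is bounded near $\infty$ for some integer $n$. Adding a linear combination of the harmonic measures of the bands turns $h$ into $\log|Y|$, with $Y$ analytic and single-valued. The coefficients can be taken bounded by a constant depending only on $E$, and small if the periods of the conjugate of $h$ are small. Inner functions, outer functions and Blaschke products on $\Omega$ are always made single-valued in this way.

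For $h=ng$ we call the resulting function $\psi_n$, so that $|\psi_n|\asymp e^{ng}$. On each band, $\psi_{n,\pm}(x)$ equals $\exp(\mp i\pi n\int^x\rho)$ times a factor from a compact set of non-vanishing continuous functions. For $x\in\Int E$,
\begin{equation}\label{local}
\psi_n(x+y/n)/\psi_{n,\pm}(x)\to e^{\mp i\pi\rho(x)y}\quad\text{locally uniformly in }\pm\im y\ge0 .
\end{equation}
If $E=[b-2a,b+2a]$, we take $\psi_n=\zeta^{-n}$, where $z=b+a(\zeta+\zeta^{-1})$ and $|\zeta|<1$.

\begin{lemma}[Voichick \cite{Vo}]\label{voi}
Every non-zero closed subspace of $H^2(\Omega)$ that is invariant under $H^\infty(\Omega)$ equals $\varphi H^2(\Omega)$ for an inner function $\varphi$.
\end{lemma}

Thus a family of functions in $H^\infty(\Omega)$, not all zero, has a greatest common inner divisor. Call the family \emph{coprime} if this divisor is invertible. In that case the ideal it generates contains functions $\varphi_m\to1$ in $H^2$. Multiply $\varphi_m$ by the outer function built from $\min(1,|\varphi_m|^{-1})$ and pass to a subsequence. This shows that
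\begin{equation}\label{ideal}
\text{the ideal generated by a coprime family contains a bounded sequence tending to $1$ a.e.}
\end{equation}

\medskip\noindent\textbf{2.3. Null families.}
For an $l\times k$ matrix $U$, let $\Lambda U\in\Lambda^k\C^l$ be the exterior product of its columns. The \emph{contractions} of $\xi=\Lambda U$ with the coordinate $(k-1)$-forms are linear combinations of the columns of $U$. Their coefficients are, up to sign, minors of $U$ of order $k-1$. If $\xi\ne0$, the contractions span the range $L$ of $U$, and $|\xi\wedge y|=|\xi|\dist(y,L)$. For a coordinate $k$-form $I$, contraction with $I$ satisfies, with the right choice of sign,
\begin{equation}\label{contr}
\iota_I(\xi\wedge y)\in\xi_I\,y+L .
\end{equation}
For $w\ge0$ we denote by $w/L$ the quadratic form $y\mapsto\min_{v\in L}(y+v)^*w(y+v)$ on $L^\perp$.

Let $L$ be a holomorphic map from $\Omega$ to the Grassmannian of $k$-dimensional subspaces of $\C^l$. A \emph{Pl\"ucker vector} of $L$ is an analytic function $\xi\not\equiv0$ with $\xi(z)\in\Lambda^kL(z)$. Its \emph{Riesz measure} $\frac1{2\pi}\Delta\log|\xi|$ is the counting measure of its zeros plus a smooth measure $\alpha_L$ that depends only on $L$. The measure $\alpha_L$ is the Fubini--Study area of the curve $L$.

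A function $u$ is \emph{null} on $Z\subset\R$ if $\int_Zu^*d\mu\,u=0$. We call $L$ a \emph{null family of rank $k$ off $E$} if the set
\[
X=\{x\in\R\setminus E:\ \mu(\{x\})L(x)\ne\{0\}\}
\]
has no accumulation points in $\Omega$, and every section of $L$ is null on $\R\setminus(E\cup X)$. The points of $X$ are the \emph{bound states} of $L$. A section $u$ is null on all of $\R\setminus E$ exactly when $u(x)\in\ker\mu(\{x\})$ for all $x\in X$. We put
\[
\nu_L=\alpha_L+(\text{counting measure of }X).
\]

\begin{lemma}\label{basic}
Let $L$ be a null family of rank $k$ off $E$.

(a) There is an analytic $l\times k$ matrix function $U$ on $\Omega$ whose columns are null on $\R\setminus E$, whose range is $L(z)$ for $z\notin X$, and such that the Riesz measure of $\Lambda U$ is at most $k\nu_L$.

(b) $\int\min(1,g)\,d\nu_L<\infty$ if and only if $L$ has a bounded Pl\"ucker vector that vanishes on $X$. This vector can then be chosen to have no other zeros.

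(c) If $\int\min(1,|\im z|)\,d\nu_L<\infty$, then $L$ has non-tangential limits $L_\pm$ a.e.\ on $\R$.
\end{lemma}

\begin{proof}
Holomorphic vector bundles on $\Omega$ are trivial \cite[Thm.~30.4]{Fo}. The null sections of $L$ form a locally free sheaf. Indeed, near $x\in X$ take a basis of sections of $L$ adapted to the subspace $L(x)\cap\ker\mu(\{x\})$, and multiply by $z-x$ those whose values at $x$ lie outside it. A global basis of this sheaf gives (a).

There is also a Pl\"ucker vector with Riesz measure exactly $\nu_L$. A subharmonic function has a harmonic majorant if and only if the Green potential of its Riesz measure is not identically infinite. This gives (b). The same argument gives a bounded Pl\"ucker vector in each half-plane, and hence (c).
\end{proof}

\section{Construction of the limit functions and the main results}

Fix finite gap sets $\varnothing=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_s$ and integers $0=k_0<k_1<\dots<k_s=l$, and put $d_j=k_j-k_{j-1}$. The objects of Section 2.2 for $E_j$ carry the index $j$.

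A \emph{null flag} of $\mu$ is a collection $L_1,\dots,L_s$, where $L_j$ is a null family of rank $k_j$ off $E_j$. We put $L_0=\{0\}$ and $\nu_j=\nu_{L_j}$, and write $X_j$ for the bound states of $L_j$. Necessarily $L_s\equiv\C^l$, and its existence means that the support of $\mu$ is discrete outside $E_s$. For $j<s$ the points of $X_j$ may be embedded in the continuous spectrum.

Each of the conditions \eqref{Q} and \eqref{S} below implies that $\dim\ker w\le k_{j-1}$ a.e.\ on $E_j$. For a null flag it follows that
\begin{equation}\label{nest}
\ker w=L_{j-1}\ \text{ a.e.\ on }E_j\setminus E_{j-1},\qquad L_{j-1}\subset L_j\ \text{ on }\Omega_j .
\end{equation}
For $j<s$ the inclusion holds a.e.\ on $E_{j+1}\setminus E_j$, and so everywhere by analyticity. In particular, $w$ determines the flag.

The first theorem needs no further construction.

\begin{theorem}\label{th1}
Let $E_j=[b_j-2a_j,b_j+2a_j]$, with $E_j\subset\Int E_{j+1}$ for $j<s$. Put $A=\bigoplus_ja_j\one_{d_j}$ and $B=\bigoplus_jb_j\one_{d_j}$. Some block Jacobi matrix of $\mu$ satisfies
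\begin{equation}\label{HS}
\sum_{n=1}^\infty\big(\|A_n-A\|^2+\|B_n-B\|^2\big)<\infty
\end{equation}
if and only if $\mu$ has a null flag such that, for $j=1,\dots,s$,
\begin{gather}
\int\min\big\{1,\;|\im z|+\dist(z,E_j)^{3/2}\big\}\,d\nu_j(z)<\infty,\label{LT}\\
\oint_{E_j}\log\det(w/L_{j-1})\,\dist(x,\partial E_j)^{1/2}\,dx>-\infty.\label{Q}
\end{gather}
\end{theorem}

We return to general finite gap sets. Let $\lambda_j(x)$ be the $(k_{j-1}+1)$-th smallest eigenvalue of $w(x)$. The Szeg\H{o} and Blaschke conditions are
\begin{gather}
\int_{E_j}\log\lambda_j\,d\omega_j>-\infty,\qquad j=1,\dots,s,\label{S}\\
\mu\text{ has a null flag with }\int\min(1,g_j)\,d\nu_j<\infty,\qquad j=1,\dots,s.\label{B}
\end{gather}
Assume both for the moment. Put $\lambda=\lambda_i$ on $E_i\setminus E_{i-1}$. Since $\rho_j\le\rho_i$ on $E_i$ for $i\le j$, we have $\log\lambda\in L^1(\omega_j)$. By \eqref{nest},
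\begin{equation}\label{coerc}
y^*wy\ge\lambda\dist(y,L_{j-1,\pm})^2\quad\text{a.e.\ on }E_j .
\end{equation}

Let $\cL_j$ be the Hilbert space of pairs $f=(f_+,f_-)$ of $\C^l$-valued functions on $E_j$, with $\|f\|^2=\oint_{E_j}f^*wf\,dx$. Define three subspaces of $\cL_j$:
\begin{itemize}
\item $\cM_j$ consists of the bounded analytic sections of $L_j$ on $\Omega_j$ that are null on $\R\setminus E_j$;
\item $\cN_j$ consists of all $f$ with $f_\pm\in L_{j-1,\pm}$ a.e.;
\item $\cH_j$ is the closure of $\cM_j+\cN_j$.
\end{itemize}
The contractions of the vector from Lemma~\ref{basic}(b) lie in $\cM_j$. They span $L_j$ off $X_j$, and a.e.\ on the boundary.

Take a bounded Pl\"ucker vector of $L_{j-1}$ and restrict it to $\Omega_j$ (for $j=1$ take the scalar $1$). Divide it by the greatest common inner divisor of its coordinates, and multiply it by a suitable outer function. We obtain a bounded, zero-free Pl\"ucker vector $\eta_j$ with coprime coordinates and $|\eta_{j,\pm}|^2\rho_j\le C\lambda$. By \eqref{coerc},
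\begin{equation}\label{wedge}
\oint_{E_j}|\eta_j\wedge f|^2d\omega_j\le C\|f\|^2,\qquad f\in\cL_j .
\end{equation}
Let $\Pi_j(z)$ be the orthogonal projection onto $L_j(z)\ominus L_{j-1}(z)$. For $f\in\cH_j$, \eqref{wedge} shows that $\eta_j\wedge f$ extends to a function in $H^2(\Omega_j)$. This function equals $\eta_j\wedge f^\sharp$ for a unique $f^\sharp$ with $f^\sharp(z)$ in the range of $\Pi_j(z)$. Equivalently, $f\mapsto f^\sharp(z)$ is the continuous extension of the map $u+v\mapsto\Pi_j(z)u(z)$, where $u\in\cM_j$ and $v\in\cN_j$.

The subspace $\cH_j^0=\{f\in\cH_j:f^\sharp(\infty)=0\}$ has codimension $d_j$. Give $\cL_j$ the equivalent inner product
\begin{equation}\label{ipn}
\langle f,h\rangle_n=\oint_{E_j}|\psi_{j,n}|^2f^*wh\,dx .
\end{equation}
The limit function $F_{j,n}$ is an $l\times d_j$ matrix function whose columns are an orthonormal basis of $\cH_j\ominus\cH_j^0$ for this product. We set $F_{j,n,\pm}=0$ off $E_j$. If $E_j$ is an interval, then \eqref{ipn} does not depend on $n$, and we take $F_{j,n}=F_j$. Finally, put
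\[
W_n=\frac{|\det A_1\cdots A_n|}{\prod_{j=1}^s\Cp(E_j)^{nd_j}} .
\]

\begin{theorem}\label{th2}
Let $\mu$ satisfy \eqref{S}. Then $\inf_nW_n>0$. If \eqref{B} fails, then $W_n\to\infty$. If \eqref{B} holds, then $\sup_nW_n<\infty$, and the orthonormal polynomials can be chosen so that
\begin{align}
p_n-\big(\psi_{j,n,+}F_{j,n,+}+\psi_{j,n,-}F_{j,n,-}\big)_{j=1}^s&\to0\quad\text{in }L^2(w\,dx),\label{as1}\\
p_n&\to0\quad\text{in }L^2(\mu_\sing),\label{as2}\\
\sum_{j=1}^s\psi_{j,n}^{-1}\,\Pi_j\,p_n-\big(F_{1,n}^\sharp,\dots,F_{s,n}^\sharp\big)&\to0\quad\text{uniformly on compacts of }\Omega_s.\label{as3}
\end{align}
If in addition all $E_j$ are intervals, then $W_n$ converges, $A_n\to A$ and $B_n\to B$, where $A,B$ are defined as in Theorem~\ref{th1}.
\end{theorem}

\begin{remarks}
1. In \eqref{as1} the index $j$ labels blocks of columns. Condition \eqref{S} is only a lower bound on $w$. The support of $\mu$, the exact rank of $w$ and the analyticity of its kernels are conclusions drawn from $\liminf W_n<\infty$.

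2. For $s=1$, Theorem~\ref{th1} is the matrix Killip--Simon theorem of \cite{DKS}. For $s=1$ and $E_1=[-2,2]$, \eqref{as1}--\eqref{as3} are the asymptotics of \cite{Ko}, where the choice of $p_n$ is also identified.

3. Theorem~\ref{th1} covers $B=0$ with an arbitrary $A>0$. It does not cover bands that share exactly one end, or bands that are not nested, as happens for the discrete Laplacian on a strip.
\end{remarks}

For intervals, \eqref{B} implies \eqref{LT}, and \eqref{coerc} implies \eqref{Q}. The two theorems therefore give a statement in which the flag does not appear.

\begin{corollary}
Let the $E_j$ be as in Theorem~\ref{th1}. If \eqref{S} holds and $\liminf W_n<\infty$, then some block Jacobi matrix of $\mu$ satisfies \eqref{HS}.
\end{corollary}

\section{Proof of Theorem~\ref{th1}}

Let $J_0$ be the matrix with $A_n\equiv A$ and $B_n\equiv B$. Neither side of the theorem changes when $\mu$ is conjugated by a constant unitary matrix. We may therefore allow any $\sigma_1$ in \eqref{gauge}.

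\medskip\noindent\textbf{4.1. The weights.}

\begin{lemma}
There is a real polynomial $V$ with $V''>0$ on $\R$ and $\int V'd\omega_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $N_j$ be the distribution function of $\omega_j$. Then $\int V'd(\omega_j-\omega_s)=\int V''(N_s-N_j)\,dx$. We may add a constant to $V'$, so it suffices to find a polynomial $P>0$ orthogonal to all $N_s-N_j$. Suppose there is none. Separation of convex sets then gives a non-trivial combination $\sum c_jN_j$, with $\sum c_j=0$, whose integral against every positive polynomial is non-negative. This combination is therefore a non-negative function. Take the largest $j$ with $c_j\neq0$. The combination equals $c_jN_j$ near the left end of $E_j$ and $c_j(N_j-1)$ near the right end. These have opposite signs, a contradiction.
\end{proof}

Put $R_j(z)=\sqrt{(z-b_j)^2-4a_j^2}\sim z$, and
\[
P_j(z)=\int\frac{V'(z)-V'(x)}{z-x}\,d\omega_j(x),\qquad d\gamma_j=\frac1{2\pi}P_j|R_j|\,dx\ \text{ on }E_j,\qquad t_j=\gamma_j(\R).
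\]
The polynomial $P_j$ is positive on $\R$. The function $V'-R_jP_j=R_j\int(z-x)^{-1}V'(x)\,d\omega_j(x)$ is $O(1/z)$ at infinity. Comparing jumps across $E_j$ shows that it equals $2\int(z-x)^{-1}d\gamma_j(x)$. Hence
\begin{equation}\label{mass}
2t_j=\int xV'(x)\,d\omega_j(x),
\end{equation}
and
\[
\Phi_j(z):=\re\int_{b_j+2a_j}^zR_jP_j=\re V(z)-2\int\log|z-x|\,d\gamma_j(x)+\text{const}.
\]
The function $\Phi_j$ is locally Lipschitz on $\C$. On bounded subsets of $\R$ it is comparable to $\dist(x,E_j)^{3/2}$. Set $\gamma_0=\gamma_{s+1}=0$ and $\Phi_{s+1}=0$, and define
\[
K_j=\Phi_j-\Phi_{j+1},\qquad\text{so that}\qquad\Delta K_j=4\pi(\gamma_{j+1}-\gamma_j),\qquad K_j=0\text{ on }E_j .
\]

\begin{lemma}\label{weights}
For $j<s$ we have $t_{j+1}>t_j$, so $K_j\to+\infty$ at infinity, and $K_j(z)\asymp|\im z|+\dist(z,E_j)^{3/2}$ on bounded sets. For $1\le j\le s$, the density of $\gamma_j-\gamma_{j-1}$ is comparable to $\dist(x,\partial E_j)^{1/2}$ on $E_j$.
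\end{lemma}

\begin{proof}
Let $j<s$. The function $K_j$ is subharmonic off $E_j$, and it equals $2(t_{j+1}-t_j)\log|z|+O(1)$ at infinity. If $t_{j+1}\le t_j$, the maximum principle gives $K_j\le0$. This is impossible, because $K_j=\Phi_j>0$ on $E_{j+1}\setminus E_j$. The maximum principle in $\Omega_{j+1}$ now gives
\[
K_j\ge2(t_{j+1}-t_j)g_{j+1}.
\]
On bounded sets we thus have $K_j(z)\ge c|\im z|$, $|K_j(z)-K_j(\re z)|\le C|\im z|$, and $K_j(x)\asymp\dist(x,E_j)^{3/2}$ for real $x$. These imply the two-sided estimate. Both sides of the displayed inequality vanish on $E_j$. Comparing normal derivatives there gives $\gamma_{j+1}-\gamma_j\ge(t_{j+1}-t_j)\omega_{j+1}$ on $E_j$. Since $E_j\subset\Int E_{j+1}$, the last assertion follows.
\end{proof}

\medskip\noindent\textbf{4.2. The sum rule.}
In this subsection $J$ is of type 3. A \emph{frame} of level $j$ for $\mu$ is an analytic $l\times k_j$ matrix function $U$ on $\Omega_j$ with three properties: its columns are null on $\R\setminus E_j$; it has full rank off $\R$; and the range of $U(\infty)$ is spanned by the first $k_j$ coordinate vectors. We write $\nu_U$ for the Riesz measure of $\Lambda U$. The range of $U$ extends to a null family $L$ with $\nu_L\le\nu_U$.

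\begin{lemma}\label{frames}
The map $U\mapsto U^{(1)}=\zeta_j^{-1}TU$ is a bijection between the frames of level $j$ for $\mu$ and those for $\mu^{(1)}$.
\end{lemma}

\begin{proof}
Let $u$ be a vector function analytic near $x_0\in\R$. We claim that $u$ is null near $x_0$ if and only if $y(z)=(z-J)^{-1}\delta_1u(z)$ extends analytically to a neighborhood of $x_0$. In the spectral representation, $y(z)$ is the function $x\mapsto u(z)/(z-x)$. For a small interval $I$ around $x_0$, the function $x\mapsto(u(z)-1_I(x)u(x))/(z-x)$ depends analytically on $z$ near $x_0$. If $u$ is null on $I$, it equals $y(z)$. Conversely, if $y$ extends, then $\int_I|z-x|^{-2}u(x)^*d\mu(x)u(x)$ is bounded for non-real $z$ near $x_0$. This forces $u^*d\mu\,u$ to vanish near $x_0$, which proves the claim.

Now observe that
\[
A_1^*y_1=Tu,\qquad(y_2,y_3,\dots)=(z-J^{(1)})^{-1}\delta_1A_1^*y_1,\qquad u=(z-B_1)y_1-A_1y_2 .
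\]
By the claim, $u$ is analytic and $\mu$-null near $x_0$ if and only if $Tu$ is analytic and $\mu^{(1)}$-null there. Finally, $T$ is invertible off $\R$, and $zT(z)\to A_1^*$ at infinity, where $A_1^*$ is upper triangular.
\end{proof}

Given frames $U_1,\dots,U_s$ with ranges $L_j$, define
\begin{equation}\label{defS}
\cS(\mu)=\sum_{j=1}^s\int K_j\,d\nu_{U_j}-\frac12\sum_{j=1}^s\oint_{E_j}\log\det(w/L_{j-1})\,d(\gamma_j-\gamma_{j-1}).
\end{equation}
The terms of the first sum are non-negative; for $j=s$ this is because $\nu_{U_s}$ lives on $\R$. If one of them is infinite, we put $\cS(\mu)=\infty$. Otherwise the boundary values $L_{j,\pm}$ exist by Lemma~\ref{basic}(c). Since $\log\det(w/L)\le l\tr w$, the contribution of each side of each $E_j$ is bounded below. So \emph{every term of \eqref{defS} is bounded below by a constant independent of $\mu$}. For $\mu^{(n)}$ we use the frames given by Lemma~\ref{frames}. For $k_{j-1}<i\le k_j$ write $t(i)=t_j$.

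\begin{lemma}\label{step}
If one of $\cS(\mu)$, $\cS(\mu^{(1)})$ is finite, then so is the other, and
\[
\cS(\mu)-\cS(\mu^{(1)})=\tr\big(V(J)-V(0\oplus J^{(1)})\big)-2\sum_{i=1}^lt(i)\log(A_1)_{ii}+c_0,
\]
where $c_0\in\R$ depends neither on $J$ nor on the frames.
\end{lemma}

\begin{proof}
Put $\tau_j=\log|\Lambda(TU_j)|-\log|\Lambda U_j|$ and $\tau_0=0$. Then $\Delta\tau_j=2\pi(\nu_{U_j^{(1)}}-\nu_{U_j})$ in $\C\setminus E_j$, and $|\tau_j|\le l\log(\|T\|+\|T^{-1}\|)$. One of $L_j$ and $TL_j$ has boundary values a.e., so both do. By \eqref{kolm}, the functions $\tau_j(\cdot\pm iy)$ are bounded in $L^2_{\rm loc}(\R)$ as $y\downarrow0$. Hence they converge to $\tau_{j,\pm}$ in $L^1_{\rm loc}(\R)$. We claim that
\begin{equation}\label{green}
\int K_j\,d\nu_{U_j^{(1)}}=\int K_j\,d\nu_{U_j}+\oint_\R\tau_j\,d(\gamma_{j+1}-\gamma_j)+I_j,
\end{equation}
where $I_j=\lim_{r\to\infty}\frac1{2\pi}\int_{|z|=r}(K_j\partial_r\tau_j-\tau_j\partial_rK_j)\,|dz|$.

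Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(\dist(\cdot,E_j)/\varepsilon)$, and apply Green's formula to $\chi_\varepsilon K_j$ and $\tau_j$. As $\varepsilon\to0$, the integrals of $\chi_\varepsilon K_j$ against the two Riesz measures converge monotonically. Also $\Delta(\chi_\varepsilon K_j)=\chi_\varepsilon\Delta K_j+r_\varepsilon$, where $r_\varepsilon=O(1/\varepsilon)$ is supported within $2\varepsilon$ of $E_j$. The term $\chi_\varepsilon\Delta K_j$ produces the part of the line integral in \eqref{green} outside $E_j$.

Over compact subsets of $\Int E_j$ we have $K_j(x+iy)=m(x)|y|+O(y^2)$, where $2m$ is the density of $\Delta K_j$. There
\[
r_\varepsilon=\varepsilon^{-1}m(x)\big(2\chi'(v)+v\chi''(v)\big)+O(1),\qquad v=|y|/\varepsilon,
\]
and $\int_0^\infty(2\chi'+v\chi'')\,dv=1$. Small neighborhoods of $\partial E_j$ contribute little to $\int\tau_jr_\varepsilon$, uniformly in $\varepsilon$, by the $L^2$ bound. Thus $\int\tau_jr_\varepsilon\to\oint_{E_j}\tau_jm\,dx$. This proves \eqref{green}.

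Next we compute $I_j$. Put $\ell_j=\sum_{i\le k_j}\log(A_1)_{ii}$. For $j<s$ and $r=|z|\to\infty$,
\[
\tau_j=-k_j\log r+\ell_j+O(1/r),\qquad K_j=2(t_{j+1}-t_j)\log r+\text{const}+O(1/r),
\]
and both expansions may be differentiated. Hence $I_j=-2(t_{j+1}-t_j)\ell_j+\text{const}$. For $j=s$ we use the perturbation determinant $\det(zM)=\det[(z-0\oplus J^{(1)})(z-J)^{-1}]$. It gives
\[
\tau_s=-l\log r+\ell_s+\re\sum_{m\ge1}\frac{\tr(J^m-(0\oplus J^{(1)})^m)}{mz^m},
\]
while $K_s=\re V-2t_s\log r+\text{const}+O(1/r)$. By orthogonality on circles,
\[
I_s=-\tr\big(V(J)-V(0\oplus J^{(1)})\big)+2t_s\ell_s+\text{const}.
\]
All the constants here are independent of $J$ and of the frames.

Finally, \eqref{strip} gives, on each side of the real line,
\[
\log\det(w/L_{j-1})=\log\det(w^{(1)}/TL_{j-1})+2(\tau_s-\tau_{j-1}).
\]
So the logarithmic integrals contribute
\[
-\sum_j\oint_\R(\tau_s-\tau_{j-1})\,d(\gamma_j-\gamma_{j-1})=\sum_j\oint_\R\tau_j\,d(\gamma_{j+1}-\gamma_j)
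\]
to $\cS(\mu)-\cS(\mu^{(1)})$. Together with \eqref{green} this gives $\cS(\mu)-\cS(\mu^{(1)})=-\sum_jI_j$, which is the assertion.
\end{proof}

Let $J_{[n]}$ be the top left corner of $J$ with $n$ block rows. Put $D_n=(J-J_0)_{[n]}$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm.

\begin{lemma}\label{iter}
If one of $\cS(\mu)$, $\cS(\mu^{(n)})$ is finite, then
\begin{equation}\label{sum}
\cS(\mu)-\cS(\mu^{(n)})=\theta_n\|D_n\|_2^2+2\sum_{m=1}^n\sum_{i=1}^lt(i)\,G\Big(\frac{(A_m)_{ii}}{A_{ii}}\Big)+O(1),
\end{equation}
where $G(y)=y-1-\log y\ge0$ and $c\le\theta_n\le C$. The constants depend on $J$ only through a bound for $\|J\|$.
\end{lemma}

\begin{proof}
For $J_0$, the first $k_j$ coordinate vectors form a constant frame. With these frames $\cS$ is finite and the left side in Lemma~\ref{step} is zero. Sum Lemma~\ref{step} over $n$ steps for $J$, and subtract the same sum for $J_0$. Since $J-J_{[n]}\oplus J^{(n)}$ has rank at most $2l$, we get
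\[
\cS(\mu)-\cS(\mu^{(n)})=\tr V(J_{[n]})-\tr V(J_{0,[n]})-2\sum_{m\le n}\sum_it(i)\log\frac{(A_m)_{ii}}{A_{ii}}+O(1).
\]
If Hermitian matrices $P,Q$ have eigenvalues $x_\alpha,y_\beta$ and orthonormal eigenvectors $u_\alpha,v_\beta$, then
\[
\tr\big(V(P)-V(Q)-V'(Q)(P-Q)\big)=\sum_{\alpha,\beta}|u_\alpha^*v_\beta|^2\big(V(x_\alpha)-V(y_\beta)-V'(y_\beta)(x_\alpha-y_\beta)\big).
\]
Since $V''>0$, this is comparable to $\|P-Q\|_2^2$ (Klein's inequality).

It remains to compute the linear term. Apart from a bounded number of entries, $V'(J_{0,[n]})$ is the block Toeplitz matrix with symbol $\bigoplus_jV'(b_j+2a_j\cos\theta)\one_{d_j}$. The zeroth Fourier coefficient of $V'(b_j+2a_j\cos\theta)$ vanishes by the choice of $V$. The first equals $t_j/a_j$ by \eqref{mass}. Therefore
\[
\tr\big(V'(J_{0,[n]})D_n\big)=2\sum_{m\le n}\sum_it(i)\Big(\frac{(A_m)_{ii}}{A_{ii}}-1\Big)+O(1).\qedhere
\]
\end{proof}

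\medskip\noindent\textbf{4.3. Sufficiency.}
Assume \eqref{LT} and \eqref{Q}. By \eqref{nest} we may conjugate $\mu$ so that each $L_j(\infty)$ is spanned by the first $k_j$ coordinate vectors. Take $J$ of type 3, and take the frames from Lemma~\ref{basic}(a). By Lemma~\ref{weights}, $\cS(\mu)<\infty$. Since $\cS(\mu^{(n)})\ge-C$, formula \eqref{sum} shows that $\|D_n\|_2$ is bounded. This is \eqref{HS}.

\medskip\noindent\textbf{4.4. Necessity.}
Assume \eqref{HS}.

\smallskip\emph{Reduction to type 3.}
If $s>1$, write $A_n^*=(C_n^{\alpha\beta})_{\alpha,\beta=1}^2$ with respect to $\C^{k_{s-1}}\oplus\C^{d_s}$. The matrix $A_n^*$ maps the graph of $Y_n:\C^{k_{s-1}}\to\C^{d_s}$ onto the graph of $Y_{n+1}$ if
\[
Y_n=(C_n^{22})^{-1}\big(Y_{n+1}C_n^{11}+Y_{n+1}C_n^{12}Y_n-C_n^{21}\big).
\]
Here $\|(C_n^{22})^{-1}\|\,\|C_n^{11}\|\to a_{s-1}/a_s<1$, and $C_n^{12},C_n^{21}$ are square summable. For large $n_0$ the right side is therefore a contraction of the unit ball of $\ell^2(n\ge n_0)$. Take the graphs of its fixed point, and continue them to $n<n_0$ by applying $(A_n^*)^{-1}$. Choose unitary $\sigma_n$ that map $\C^{k_{s-1}}$ onto these subspaces, with $\sigma_n-\one\in\ell^2$. After the change \eqref{gauge}, all $A_n^*$ preserve $\C^{k_{s-1}}$, and \eqref{HS} still holds.

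Repeat this inside $\C^{k_{s-1}}$, and so on, until the $A_n$ are block lower triangular. Then use block diagonal $\sigma_n$, which commute with $A$ and $B$, to make the diagonal blocks lower triangular with positive diagonal. These blocks become Cholesky factors of $\ell^2$ perturbations of $a_j^2\one$, so \eqref{HS} is again preserved. We may thus assume that $J$ is of type 3.

\smallskip\emph{Approximation.}
Let $J^N$ have the parameters of $J$ for $n\le N$, and those of $J_0$ for $n>N$. Its measure $\mu^N$ tends weakly to $\mu$. By Lemma~\ref{frames}, the constant frames of $J_0$ pull back to frames $U_j^N$ for $\mu^N$. Denote their ranges by $L_j^N$ and their Riesz measures by $\nu_j^N$. By \eqref{sum} and \eqref{HS}, $\sup_N\cS(\mu^N)<\infty$. Hence each term of \eqref{defS} for $\mu^N$ is bounded uniformly in $N$.

\smallskip\emph{The flag and \eqref{LT}.}
The measures $\nu_j^N$ have uniformly bounded mass on each disc $\{|\zeta_j|<r\}$, $r<1$. On this disc, multiply $\Lambda U_j^N$ by a zero-free analytic function to get $\xi^N$ for which $-\log|\xi^N|$ is the Green potential of $\nu_j^N$. Then $|\xi^N|\le1$, and $\log|\xi^N|$ is bounded in $L^1(d^2\zeta_j)$. So a subsequence converges to a decomposable $\xi\not\equiv0$, and $\nu_j^N$ converges vaguely to the Riesz measure of $\xi$. Letting $r\uparrow1$ along a diagonal subsequence, we get a holomorphic map $L_j$ on $\Omega_j$ with $L_j^N\to L_j$ off a discrete set.

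The contractions of $\xi^N$ are $\mu^N$-null. By weak convergence, the contractions of $\xi$ are $\mu$-null. Thus $L_j$ is a null family whose bound states are zeros of $\xi$, and $\nu_j$ is at most the Riesz measure of $\xi$. Hence $\int K_j\,d\nu_j\le\liminf\int K_j\,d\nu_j^N<\infty$. This gives \eqref{LT}.

\smallskip\emph{Condition \eqref{Q}.}
Fix $j$. We treat the upper side of $E_j$; the lower side is symmetric. For $\im z>0$ let $w(z)$ be the Poisson integral of $\mu$. Let $\beta$ be the least eigenvalue of $w/L_{j-1}$, that is, the best constant in
\[
y^*wy\ge\beta\dist(y,L_{j-1})^2 .
\]
It is an upper semicontinuous function of the pair $(w,L_{j-1})$. Define $\beta^N$ in the same way from $\mu^N$, and write $\log^-=\max(0,-\log)$.

Let $\cG$ be the circular segment in the upper half-plane with chord $E_j$ and angles $2\pi/3$, and let $\phi$ map the unit disc conformally onto $\cG$. The harmonic measure $\varpi_{\phi(0)}$ of $\cG$ has density comparable to $\dist(\cdot,\partial E_j)^{1/2}$. We have
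\begin{equation}\label{betaN}
\int_{\partial\cG}\log^-\beta^N\,d\varpi_{\phi(0)}\le C .
\end{equation}
On the arc this follows from $w^N(z)\ge c\im z$. On the chord it follows from Lemma~\ref{weights}, the bound for the terms of \eqref{defS}, and the inequality $\log^-\beta^N\le-\log\det(w^N/L_{j-1}^N)+l\tr w^N$.

Now choose the Pl\"ucker vector $\xi^N$ of $L^N_{j-1}$ on $\cG$ so that $-\log|\xi^N|$ is the Green potential of $\nu_{j-1}^N$ in $\cG$ (take $\xi^N=1$ if $j=1$). Then $|\xi^N|\le1$, with equality a.e.\ on $\partial\cG$. We use in turn the positivity of the harmonic function $y^*w^Ny$, Jensen's inequality, and the subharmonicity of $\log|\xi^N\wedge y|$:
\[
y^*w^N(z)y\ge\int\beta^N|\xi^N\wedge y|^2d\varpi_z\ge\exp\Big(-\int\log^-\beta^Nd\varpi_z\Big)\,|\xi^N(z)\wedge y|^2 .
\]
Consequently
\[
\log^-\beta^N(z)\le\int\log^-\beta^Nd\varpi_z-2\log|\xi^N(z)| .
\]
Average this over $z=\phi(re^{i\theta})$, where $\frac12\le r<1$. The first term is bounded by \eqref{betaN}. The average of $-\log|\xi^N|$ equals
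\[
\int_\cG\min\Big(\log\frac1r,\log\frac1{|\phi^{-1}|}\Big)d\nu_{j-1}^N\le C\int_\cG\im z\,d\nu_{j-1}^N\le C .
\]
Let $N\to\infty$, and then $r\to1$. Fatou's lemma and the semicontinuity of $\beta$ give $\int\log^-\beta\,d\varpi_{\phi(0)}<\infty$. Since $\log\det(w/L_{j-1})\ge-l\log^-\beta$, this proves \eqref{Q}. \qed

\section{Proof of Theorem~\ref{th2}}

\noindent\textbf{5.1. The lower bound and the necessity of \eqref{B}.}
Here we assume only \eqref{S}. Let $v_j$ be the $(k_{j-1}+1)$-th largest singular value of $p_n$. Removing the eigenvectors of the $k_{j-1}$ smallest eigenvalues of $w$ shows that $\lambda_jv_j^2\le\tr(p_n^*wp_n)$. Let $h_j\ge0$ solve the Dirichlet problem in $\Omega_j$ with the continuous data $\log^+v_j$. Then, uniformly in $n$,
\[
2h_j(\infty)\le\int\tr(p_n^*wp_n)\,dx+\int\log^+(\rho_j/\lambda_j)\,d\omega_j\le C .
\]
Put
\[
G_j=\sum_{i\le j}d_i(ng_i+h_i),\qquad S_j=G_j-\log\|\Lambda^{k_j}p_n\|,\qquad S_0=0 ,
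\]
where $\|\Lambda^kp_n\|$ is the product of the $k$ largest singular values of $p_n$. The function $S_j$ is superharmonic in $\Omega_j$, including at $\infty$, and $S_j\ge S_{j-1}$ on $E_j$. By induction, $S_j\ge0$ on $\widehat\C$. The same argument with $d_j-1$ in place of $d_j$ gives
\begin{equation}\label{minors}
\log\|\Lambda^{k_j-1}p_n\|\le G_j-ng_j .
\end{equation}
The determinant of the leading coefficient of $p_n$ has modulus $|\det A_1\cdots A_n|^{-1}$. Hence $S_s(\infty)=\log W_n+\sum_jd_jh_j(\infty)$, and so $\inf W_n>0$.

Suppose now that $W_n$ is bounded along a subsequence. We claim that for each $j$ there are points $z_{j,n}$ in a fixed compact subset of $\Omega_j$ with $S_j(z_{j,n})\le C$. For $j=s$ take $\infty$. Suppose the claim holds for some $j>1$. Then the integral of $S_{j-1}$ against the harmonic measure of $\Omega_j$ at $z_{j,n}$ is at most $C$. A fixed closed interval in $E_j\setminus E_{j-1}$ has harmonic measure bounded below, so it contains a suitable point $z_{j-1,n}$.

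Choose $Y_n$ analytic in $\C\setminus E_j$ with $\log|Y_n|=G_j+O(1)$. The functions $\Lambda^{k_j}p_n/Y_n$ are uniformly bounded in $\Omega_j$, and their norms at $z_{j,n}$ are bounded below. So along a further subsequence, some column $\xi_n$ converges to a bounded decomposable $\xi\not\equiv0$. By \eqref{minors}, every contraction of $\xi_n$ has the form $p_nc_n$, with a vector function $c_n$ satisfying $|c_n|\le Ce^{-ng_j}$. Since $\int p_n^*d\mu\,p_n=\one$, its $L^2(\mu)$ norm over any compact subset of $\R\setminus E_j$ tends to zero. Thus the contractions of $\xi$ are null on $\R\setminus E_j$. So $\xi$ is a bounded Pl\"ucker vector of a null family, and it vanishes at the bound states. Lemma~\ref{basic}(b) now gives \eqref{B}.

\medskip\noindent\textbf{5.2. Limits of polynomials.}
From now on assume \eqref{S} and \eqref{B}. Let $\cP_n\subset L^2(\mu)$ be the space of $\C^l$-valued polynomials of degree at most $n$. For $f=(f_j)\in\bigoplus_j\cL_j$ define $\mathcal I_nf\in L^2(\mu)$ by
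\[
\mathcal I_nf=\sum_j1_{E_j}\big(\psi_{j,n,+}f_{j,+}+\psi_{j,n,-}f_{j,-}\big)\quad\text{a.e.},\qquad \mathcal I_nf=0\quad\mu_\sing\text{-a.e.}
\]
The operators $\mathcal I_n$ are uniformly bounded. The frequencies $\pm\pi\rho_j(x)$ of the terms present at $x$ are distinct. So the Riemann--Lebesgue lemma gives, for any continuous scalar function $\varphi$,
\begin{equation}\label{RL}
\langle\mathcal I_nf,\varphi\,\mathcal I_nh\rangle_{L^2(\mu)}=\sum_j\langle f_j,\varphi h_j\rangle_n+o(1),\qquad\psi_{j,n}^{-1}\mathcal I_nf\to f_j\ \text{ weakly in }\cL_j .
\end{equation}
The next two lemmas identify $\bigoplus_j\cH_j$ with both the weak and the strong limits of polynomials.

\begin{lemma}\label{weak}
Let $q_n\in\cP_n$ be bounded in $L^2(\mu)$, and suppose that $q_n/\psi_{j,n}\to f$ weakly in $\cL_j$ along a subsequence. Then $f\in\cH_j$, and $\Pi_jq_n/\psi_{j,n}\to f^\sharp$ uniformly on compacts of $\Omega_j$ along that subsequence.
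\end{lemma}

\begin{proof}
By \eqref{wedge}, the functions $H_{i,n}=\eta_i\wedge q_n/\psi_{i,n}$ are bounded in $H^2(\Omega_i)$ for every $i$. Thus $H_{j,n}$ converges weakly, and uniformly on compacts, to a function $H\in H^2(\Omega_j)$ with boundary values $\eta_j\wedge f$. It remains to show that $f\in\cH_j$.

First we show that $f_\pm\in L_{j,\pm}$. This is trivial for $j=s$. For $j<s$, the ratio $\psi_{j+1,n}/\psi_{j,n}$ is uniformly bounded in $\Omega_{j+1}$ and tends to zero pointwise. Hence
\[
\eta_{j+1}\wedge q_n/\psi_{j,n}=H_{j+1,n}\,\psi_{j+1,n}/\psi_{j,n}\to0\quad\text{weakly in }H^2(\Omega_{j+1}).
\]
Restricting the boundary values to $E_j$ gives $\eta_{j+1}\wedge f=0$, as required.

Let $\eta_I$ be a coordinate of $\eta_j$, and put $u=\iota_IH$. By \eqref{contr}, $u-\eta_If\in L_{j-1}$ on the boundary. So $u$ is an $H^2$ section of $L_j$. Let $O$ be a bounded outer function such that $Ou$ is bounded. If $X_j$ is empty, then $Ou\in\cM_j$, and so $O\eta_If\in\cH_j$.

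Otherwise let $x\in X_j$. The vectors $\mu(\{x\})^{1/2}q_n(x)$ are bounded, and $|\psi_{j,n}(x)|\to\infty$. Applying \eqref{contr} to $H_{j,n}(x)$ and passing to the limit, we get
\[
u(x)\in\ker\mu(\{x\})+L_{j-1}(x).
\]
Since $\eta_j(x)\ne0$, some linear combination $v$ of the contractions of $\eta_j$ satisfies $u(x)-v(x)\in\ker\mu(\{x\})$ (take $v=0$ if $j=1$). Let $\mathcal B_x$ be the Blaschke product with zeros $X_j\setminus\{x\}$. Then $\mathcal B_xO(u-v)\in\cM_j$, and therefore $\mathcal B_xO\eta_If\in\cH_j$.

The space $\cH_j$ is closed and invariant under $H^\infty(\Omega_j)$. The three families $\{\mathcal B_x\}$, $\{O\}$ and $\{\eta_I\}$ are coprime. By \eqref{ideal} we can remove these factors one after another. Hence $f\in\cH_j$.
\end{proof}

\begin{lemma}\label{strong}
If $f\in\cH_j$, then $\dist(\mathcal I_nf,\cP_n)\to0$. If $f\in\cH_j^0$, then $\dist(\mathcal I_nf,\cP_{n-1})\to0$.
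\end{lemma}

\begin{proof}
\emph{Step 1: reduction.}
The map $f\mapsto f^\sharp(\infty)$ has finite rank, so its kernel in $\cM_j+\cN_j$ is dense in $\cH_j^0$. Also $\cM_{j-1}\subset\cM_j\cap\cN_j$, and the values of $\cM_{j-1}$ at $\infty$ span $L_{j-1}(\infty)$. Hence $\cH_j^0$ is the closure of $\{u\in\cM_j:u(\infty)=0\}+\cN_j$.

We have $\cN_1=\{0\}$. For $j>1$, the elements of $\cN_j$ are null outside $E_{j-1}$. Consider the functions equal to $\chi u$ on one side of $E_{j-1}$ and to zero on the other, where $u\in\cM_{j-1}$ and $\chi\in C_c^\infty(\Int E_{j-1})$. They span a dense subspace of $\cN_j$, since an element $f\in\cN_j$ orthogonal to all of them has $f^*wf=0$ a.e. By symmetry between the two sides, it suffices to treat two cases.
\begin{itemize}
\item[(i)] $f=u\in\cM_j$. We need polynomials of degree at most $n$, and at most $n-1$ if $u(\infty)=0$.
\item[(ii)] $f_+=\chi u_+$ and $f_-=0$, with $u\in\cM_{j-1}$. We need polynomials of degree at most $n-1$.
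\end{itemize}
In case (i) put $E=E_j$, $g=g_j$, $\chi_\pm=1$ and $\varphi_n=\psi_{j,n}$. In case (ii) put $E=E_{j-1}$, $g=g_{j-1}$, $\chi_+=\chi$, $\chi_-=0$ and
\[
\varphi_n(z)=\frac{\psi_{j-1,n}(z)}{2\pi i}\int\frac{\chi(t)\Theta_{n,+}(t)}{t-z}\,dt,\qquad\Theta_n=\frac{\psi_{j,n}}{\psi_{j-1,n}} .
\]
This $\varphi_n$ has a pole of order at most $n-1$ at $\infty$. Extend $\chi$ to a function in $C_c^\infty(\C)$. In the upper half-plane, $\Theta_n$ is uniformly bounded and tends to zero pointwise. So the area integral in the Cauchy--Pompeiu formula for $\chi\Theta_n$ tends to zero uniformly in $z$. Thus in both cases $\varphi_n$ is analytic in $\C\setminus E$, and
\begin{equation}\label{phi}
|\varphi_n|\le Ce^{ng},\qquad\varphi_n=\chi_\pm\psi_{j,n}+o(e^{ng})\quad\text{uniformly in }\pm\im z>0 .
\end{equation}

\emph{Step 2: two multipliers.}
For each band of $E$, let $\zeta$ be the conformal map of Section 2.2 for that band. Multiply $u$ by the product over the bands of $\big((1-\zeta^2)/(1+\varepsilon-\zeta^2)\big)^2$. These factors have modulus at most $1$ and tend to $1$ a.e.\ as $\varepsilon\to0$. So we may assume that
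\begin{equation}\label{edge}
|u(t)|\le C_1\dist(t,\partial E).
\end{equation}
Let $Z\subset\Int E$ be a compact set of Lebesgue measure zero. For each band there is an analytic function $P$ on its complement with $\re P>0$, and with $\re P\to\infty$ at the points of $Z$ in that band (Fatou's construction). Multiplication by the product of the factors $(1+\varepsilon P)^{-1}$ changes $f$ arbitrarily little and does not increase $C_1$. So we may also assume that $u(t)\to0$ as $t\to Z$.

It now suffices to find polynomials $Q_n$ of the required degree with
\begin{equation}\label{goal}
\limsup\|Q_n-\mathcal I_nf\|^2_{L^2(\mu)}\le C\tr\mu_\sing(\Int E\setminus Z),
\end{equation}
where $C$ depends on $u$ only through $C_1$. Indeed, the right side can be made arbitrarily small by the choice of $Z$.

\emph{Step 3: the polynomials.}
Let $[-R,R]$ contain the support of $\mu$. Fix $D>8R$ with $1/(2D)<\pi\inf\rho_j$, and take odd integers $m=m_n\sim n/2$. The function
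\[
\kappa_n(y)=\frac D{my}\sin\Big(m\arcsin\frac yD\Big)
\]
is a polynomial of degree $m-1$ with $\kappa_n(0)=1$. It satisfies $|\kappa_n(y)|\le C/(1+n|y|)$ when $|y|\le4R$ and $\im y=O(1/n)$. Moreover, $\kappa_n(y/n)\to\kappa(y)=\frac{2D}y\sin\frac y{2D}$. Define
\[
Q_n(x)=\frac1{2\pi i}\int_{|t|=2R}\varphi_n(t)u(t)\,\frac{\kappa_n(t-x)}{t-x}\,dt,\qquad|x|\le R .
\]
This is the polynomial part of $\varphi_nu$ at $\infty$ plus a polynomial of degree less than $m$. So $Q_n$ has the required degree.

Let $x\in[-R,R]\setminus\Int E$. Shrink the contour onto $E$. By \eqref{edge}, $|u(t)|\le C_1|t-x|$ on $E$. So, uniformly in $x$,
\[
Q_n(x)=\varphi_n(x)u(x)+O\Big(\int_E\frac{dt}{1+n|t-x|}\Big)=\varphi_n(x)u(x)+o(1).
\]
Since $u$ is null off $E$ and vanishes on $\partial E$, we get $Q_n\to0$ in $L^2(\mu)$ on $\R\setminus\Int E$.

Let $x\in\Int E$ and $d=\dist(x,\partial E)$. Shrink the contour onto the boundary of $E\cup\{|t-x|\le d/n\}$. On the circle we have $ng\le C\sqrt d$, so the circle contributes $O(1)$. The rest of the contour contributes at most
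\[
C\int_{d/n}^{2R}\frac{(d+y)\,dy}{y(1+ny)}\le Cd\log(1+1/d)+C\le C .
\]
Thus $Q_n$ is bounded on $E$, uniformly in $n$.

To find the pointwise limit, fix $x\in\Int E$, use the radius $1/n$ instead, and substitute $t=x+y/n$:
\[
Q_n(x)=\frac1{2\pi i}\Big(\int_{\Gamma_-}-\int_{\Gamma_+}\Big)(\varphi_nu)(x+y/n)\,\kappa_n(y/n)\,\frac{dy}y .
\]
Here $\Gamma_+$ and $\Gamma_-$ are the upper and lower sides of the real line, indented by the upper and lower unit semicircles. The integrand is taken to be zero when $x+y/n\in\R\setminus E$. It is dominated by $C(x)(1+|y|)^{-2}$. If $x\in Z$, it follows that $Q_n(x)\to0$.

For a.e.\ $x$, the theorems of Fatou and Lebesgue give $u(x+y/n)\to u_\pm(x)$ locally in measure on $\Gamma_\pm$. The exponential type of $\kappa$ is less than $\pi\rho_j(x)$. Closing $\Gamma_\pm$ in the opposite half-plane therefore gives
\[
\mp\frac1{2\pi i}\int_{\Gamma_\pm}e^{\mp i\pi\rho_j(x)y}\kappa(y)\,\frac{dy}y=1 .
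\]
By \eqref{local} and \eqref{phi} we conclude that $Q_n-\mathcal I_nf\to0$ a.e.\ on $E$. Dominated convergence now gives \eqref{goal}.
\end{proof}

\medskip\noindent\textbf{5.3. The asymptotics.}
Let $F_n$ be the row of $l$ elements of $\bigoplus_j\cL_j$ formed by the columns of $F_{1,n},\dots,F_{s,n}$. The weights $|\psi_{j,n}|^2$ are constant on each band, and are bounded above and below. So every subsequence has a further subsequence along which the products \eqref{ipn} converge to a product $\langle\cdot,\cdot\rangle_\infty$, and $F_{j,n}\to F_j$ in $\cL_j$. The columns of $F_j$ are an orthonormal basis of $\cH_j\ominus\cH_j^0$ for the limit product. It suffices to prove each of the limit relations below along such subsequences.

Let $q_n\in\cP_{n-1}$ have norm $1$. By Lemma~\ref{weak}, every weak limit point $f_j$ of $q_n/\psi_{j,n}$ lies in $\cH_j^0$. Hence every limit point of
\[
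\langle\mathcal I_nF_{j,n},q_n\rangle_{L^2(\mu)}=\langle F_{j,n},q_n/\psi_{j,n}\rangle_n
\]
has the form $\langle F_j,f_j\rangle_\infty=0$. So the projection of $\mathcal I_nF_n$ onto $\cP_{n-1}$ tends to zero. By Lemma~\ref{strong}, the distance from $\mathcal I_nF_n$ to $\cP_n$ also tends to zero. By \eqref{RL}, its Gram matrix tends to $\one$.

Project $\mathcal I_nF_n$ onto the $l$-dimensional space $\cP_n\ominus\cP_{n-1}$, and multiply the result on the right by the inverse square root of its Gram matrix. For large $n$ this defines orthonormal polynomials $p_n$ with $p_n-\mathcal I_nF_n\to0$ in $L^2(\mu)$. This proves \eqref{as1} and \eqref{as2}.

By \eqref{RL}, $p_n/\psi_{j,n}\to(0,\dots,F_j,\dots,0)$ weakly in $\cL_j$. Lemma~\ref{weak} now gives \eqref{as3}. At $z=\infty$, the determinant of $\sum_j\psi_{j,n}^{-1}\Pi_jp_n$ has modulus comparable to $1/W_n$, and equal to $1/W_n$ if all $E_j$ are intervals. The columns of $F_j^\sharp(\infty)$ form a basis of $L_j(\infty)\ominus L_{j-1}(\infty)$, so the limit of these determinants is not zero. Thus $W_n$ is bounded, and it converges in the case of intervals.

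Finally, let all $E_j$ be intervals. Since $\zeta_j\cH_j\subset\cH_j^0$, we have $\oint\zeta_j^mF_j^*wF_j\,dx=\delta_{m0}\one$ for $m\ge0$. Taking adjoints extends this to all $m\in\mathbb Z$. Since $x=b_j+a_j(\zeta_j+\zeta_j^{-1})$, \eqref{RL} gives
\begin{align*}
B_{n+1}&=\int xp_n^*d\mu\,p_n\to\bigoplus_j\oint xF_j^*wF_j\,dx=B,\\
A_n&=\int xp_{n-1}^*d\mu\,p_n\to\bigoplus_j\oint x\zeta_j^{-1}F_j^*wF_j\,dx=A .
\end{align*}
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AN} A.~I. Aptekarev, E.~M. Nikishin, The scattering problem for a discrete Sturm--Liouville operator, Mat. Sb. 121 (1983), 327--358.
\bibitem{BC} R. Beals, R.~R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.
\bibitem{BR} V.~S. Buyarov, E.~A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math. 190 (1999), 791--802.
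\bibitem{CSZ} J.~S. Christiansen, B. Simon, M. Zinchenko, Finite gap Jacobi matrices, II. The Szeg\H{o} class, Constr. Approx. 33 (2011), 365--403.
\bibitem{DKS} D. Damanik, R. Killip, B. Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, Ann. of Math. 171 (2010), 1931--2010.
\bibitem{DPS} D. Damanik, A. Pushnitski, B. Simon, The analytic theory of matrix orthogonal polynomials, Surv. Approx. Theory 4 (2008), 1--85.
\bibitem{De} S.~A. Denisov, On the preservation of absolutely continuous spectrum for Schr\"odinger operators, J. Funct. Anal. 231 (2006), 143--156.
\bibitem{Du} A.~J. Dur\'an, Ratio asymptotics for orthogonal matrix polynomials, J. Approx. Theory 100 (1999), 304--344.
\bibitem{Fi} S.~D. Fisher, Function Theory on Planar Domains, Wiley, 1983.
\bibitem{Fo} O. Forster, Lectures on Riemann Surfaces, Springer, 1981.
\bibitem{GNR} F. Gamboa, J. Nagel, A. Rouault, Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime, arXiv:2004.13566.
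\bibitem{HL} H. Helson, D. Lowdenslager, Prediction theory and Fourier series in several variables. II, Acta Math. 106 (1961), 175--213.
\bibitem{KS} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, Ann. of Math. 158 (2003), 253--321.
\bibitem{Ko} R. Kozhan, Szeg\H{o} asymptotics for matrix-valued measures with countably many bound states, J. Approx. Theory 162 (2010), 1211--1224; arXiv:0910.1975.
\bibitem{La} S. Lahiry, Matrix Szeg\H{o} function and matrix orthogonal polynomials for multiple cuts, arXiv:2608.11043.
\bibitem{Mi} B. Missaoui, Killip--Simon sum rules at infinite spectral multiplicity, arXiv:2612.15714.
\bibitem{NPVY} F. Nazarov, F. Peherstorfer, A. Volberg, P. Yuditskii, On generalized sum rules for Jacobi matrices, Int. Math. Res. Not. (2005), 155--186.
\bibitem{PY} F. Peherstorfer, P. Yuditskii, Asymptotics of orthonormal polynomials in the presence of a denumerable set of mass points, Proc. Amer. Math. Soc. 129 (2001), 3213--3220.
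\bibitem{PY2} F. Peherstorfer, P. Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, J. Anal. Math. 89 (2003), 113--154.
\bibitem{SZ} B. Simon, A. Zlato\v{s}, Sum rules and the Szeg\H{o} condition for orthogonal polynomials on the real line, Comm. Math. Phys. 242 (2003), 393--423.
\bibitem{Vo} M. Voichick, Ideals and invariant subspaces of analytic functions, Trans. Amer. Math. Soc. 111 (1964), 493--512.
\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. 3 (1969), 127--232.
\bibitem{Yu} P. Yuditskii, Killip--Simon problem and Jacobi flow on GMP matrices, Adv. Math. 323 (2018), 811--865.
\end{thebibliography}

\end{document}
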